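\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4}

\begin{document}
\title{Universal Amplitude and Intermittency of Collapses in Weakly Dissipative Quintic Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study collapse events in the one dimensional quintic nonlinear Schr\"odinger equation with weak amplification, viscosity $a\epsilon>0$ and nonlinear dissipation $c\epsilon$. In turbulence governed by this equation, the tail of the probability density function (PDF) of the amplitude $h$ has been expressed as $h^{-7}$ times an unknown distribution of collapse maxima. We find both the maxima and the contribution of collapses to the tail as $\epsilon\to0$. For every initial condition with negative Hamiltonian and a slightly supercritical number of particles, we prove that the logarithm of the collapse maximum is asymptotic to $\ln h_*=\pi^5/[192(a+3c)\epsilon\ln^3(1/\epsilon)]$, independently of that initial condition. We also prove that each event contributes $(3\sqrt3/2)h^{-7}\ln\ln h\,(1-\ln h/\ln h_*)^{-1/3}$ to the amplitude distribution, with no adjustable constant. The tail exponent of an ensemble of such events is therefore $-7$ over an exponentially wide range of amplitudes.
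\end{abstract}

\maketitle

\section{Introduction}

The quintic nonlinear Schr\"odinger equation (QNLS)
\begin{equation}\label{qnls}
i\psi_t+\psi_{xx}+|\psi|^4\psi=0,\qquad x\in\mathbb R,
\end{equation}
is the critical model of wave collapse in one dimension. It conserves the number of particles $N=\int|\psi|^2dx$ and the Hamiltonian $H=K-\frac13\int|\psi|^6dx$, where $K=\int|\psi_x|^2dx$. Its ground state soliton $R(x)=3^{1/4}(\cosh2x)^{-1/2}$ carries $N_c=\sqrt3\pi/2$ particles, and collapse requires $N\ge N_c$ \cite{W83}. The width of a collapsing solution follows the log-log law, which was derived in Refs.~\cite{Fraiman,LPSS,DNPZ} and proved in Refs.~\cite{Perelman,MR05,MR03,MR04,MR06}.

Dissipation and amplification turn (\ref{qnls}) into the regularized QNLS (RQNLS)
\begin{equation}\label{rqnls}
i\psi_t+(1-ia\epsilon)\psi_{xx}+(1+ic\epsilon)|\psi|^4\psi=i\epsilon b\psi .
\end{equation}
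We fix $a>0$ and $b,c\ge0$, and let $\epsilon\to0$. Turbulence in RQNLS consists of nearly singular collapse events on a random background. Iwasaki and Toh \cite{IT} proposed an $h^{-8}$ tail for the probability density function (PDF) ${\cal P}(h)$ of $h=|\psi|$. Chung and Lushnikov \cite{CL} summed the contributions of separate events and obtained instead
\begin{equation}\label{cl}
{\cal P}(h)\simeq Const\;h^{-7}H_{max}(h),
\end{equation}
where $H_{max}(h)$ is the probability that the maximum of an event exceeds $h$ (see Ref.~\cite{LV} for two dimensions). Their derivation treats the collapse rate as a constant. The prefactor was fitted, and $H_{max}$ was taken from simulations, where it was not universal. They left open the analytical form of $H_{max}$ and the dependence of the maximum on the fluctuation which starts the collapse.

The arrest of collapse by dissipation has been studied by formal modulation theory \cite{FL,FP,FK}, which suggests that the logarithm of the maximum grows as $1/\epsilon$. For $a=0$, Escorcia and Mailybaev \cite{EM} found $\epsilon^{-0.41}$ in simulations and $\epsilon^{-0.52}$ from the modulation equations, and pointed out the disagreement. Rigorous work gives global existence and upper bounds for Ginzburg-Landau equations \cite{DGL}, persistence of blow up when damping is too weak to stop it \cite{Darwich,AS}, and bounds on the blow up rate without dissipation \cite{KK}. We know of no earlier proof of the asymptotics of the maximum.

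To state our results, let $|\psi|_{max}(t)=\max_x|\psi(x,t)|$. We end a collapse event at the first time $t_e$ when $|\psi|_{max}$ has dropped to $\epsilon$ times its largest previous value. Put
\[
h_{max}=\max_{t\le t_e}|\psi|_{max}(t),\qquad
W(h)=\mbox{area of }\{(x,t):\ 0\le t\le t_e,\ |\psi(x,t)|>h\}.
\]
Thus $-dW/dh$ is the contribution of the event to the PDF. Let ${\cal A}$ be the open set of initial conditions in $H^1(\mathbb R)$ with $H<0$ and $N<N_c+\alpha_0$, where $\alpha_0>0$ is a small absolute constant. No symmetry is assumed. We prove the following.

\emph{For each initial condition in ${\cal A}$ the time $t_e$ is finite for small $\epsilon$, and}
\begin{equation}\label{main1}
\lim_{\epsilon\to0}\frac{\ln h_{max}}{\ln h_*}=1,\qquad
\ln h_*\equiv\frac{\pi^5}{192\,(a+3c)\,\epsilon\ln^3(1/\epsilon)} .
\end{equation}
\emph{For any fixed $\zeta>0$, as $\epsilon\to0$ and $h\to\infty$ with $\ln h\le(1-\zeta)\ln h_*$,}
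\begin{equation}\label{main2}
W(h)=\left[\frac{\sqrt3}{4}+o(1)\right]\frac{\ln\ln h}{h^6}\left(1-\frac{\ln h}{\ln h_*}\right)^{-1/3}.
\end{equation}
\emph{Both limits are uniform on compact subsets of ${\cal A}$.}

The mechanism is that the core first sheds its excess particles by radiation, until radiation becomes as weak as dissipation. The remaining excess depends only on $\epsilon$, and the time needed to dissipate it fixes $h_{max}$. Both losses are present in the formal equations of Refs.~\cite{FP,EM}. We derive their balance from RQNLS itself, using the approximate profile, virial identity and flux functional of Merle and Rapha\"el \cite{MR05,MR03,MR04,MR06}. The new steps are a sharp account of the Hamiltonian produced by dissipation, a direct lower bound on the radiated flux, and a bound on the amplitude after the modulation description ends.

Section \ref{sec:mod} introduces the profile and the modulation equations. Section \ref{sec:loss} gives the rate at which the core loses particles. Section \ref{sec:arrest} proves (\ref{main1}). Section \ref{sec:pdf} proves (\ref{main2}) and applies the results to $H_{max}$ and ${\cal P}$. Section \ref{sec:concl} discusses their scope.

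\section{Self-similar profile and modulation equations}\label{sec:mod}

For functions of $\rho\in\mathbb R$ we write $\langle u,v\rangle=\mathrm{Re}\int u\bar v$, $\|u\|^2=\langle u,u\rangle$, $f=f_1+if_2$, and
\[
\Lambda=\tfrac12+\rho\partial_\rho,\quad F(V)=|V|^4V,\quad G(V)=V''+F(V),\quad
\|f\|_*^2=\|f'\|^2+\int e^{-|\rho|}|f|^2 .
\]
The operator $\Lambda$ is antisymmetric, $\langle G(V),\Lambda V\rangle=-H(V)$, and $|f(\rho)|\lesssim(1+|\rho|)^{1/2}\|f\|_*$. Here $\lesssim$ means inequality up to a constant. The letters $C$ and $c_0$ denote positive constants which may change from line to line. We have $\|R'\|^2=N_c/2$ and $\int R^6=3N_c/2$, and we define
\[
M=\frac14\int\rho^2R^2=\frac{\pi^2N_c}{64},\qquad \kappa=(a+3c)N_c,\qquad \gamma_*=\frac{\pi}{\ln(1/\epsilon)} .
\]

We use four published results.

(i) The inequality $\frac13\int|u|^6\le[N(u)/N_c]^2\|u'\|^2$ holds in $H^1$ \cite{W83}.

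(ii) The kernel of $-\partial_\rho^2+1-5R^4$ is spanned by $R'$. On the subspace $\langle f,R\rangle=0$, the form $\|f'\|^2+\|f\|^2-\int R^4(5f_1^2+f_2^2)$ is nonnegative and vanishes only on the span of $\Lambda R,R',iR$ \cite{W85}. By compactness it is at least $c_0\|f\|_{H^1}^2$ if $f$ is also orthogonal to $\Lambda R$, $\rho R$ and $i\Lambda^2R$.

(iii) The form
\[
{\cal H}(f)=\|f'\|^2+\int\rho R'R^3(10f_1^2+2f_2^2)
\]
is at least $c_0\|f\|_*^2$ if $f$ is orthogonal to $R,\Lambda R,\rho R,i\Lambda R,i\Lambda^2R,iR'$. This is the spectral property, proved in one dimension in Ref.~\cite{MR05}.

(iv) For small $\alpha_0$, a solution of QNLS starting in ${\cal A}$ blows up in finite time. After translation, phase rotation and rescaling to $K=\|R'\|^2$, it converges to $R$ in $L^2_{loc}$ \cite{MR05,MR04}. Since the norms of the derivatives agree, it also converges in $\|\cdot\|_*$.

If orthogonality in (ii) or (iii) is only approximate, the lower bound holds after subtracting $C$ times the squares of the scalar products.

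Solutions of RQNLS are global for $\epsilon>0$. Indeed, $|\psi|_{max}^4\le NK$, and
\begin{equation}\label{NK}
N_t=-2a\epsilon K-2c\epsilon\int|\psi|^6dx+2b\epsilon N,\qquad K_t\lesssim NK^2+\epsilon K .
\end{equation}
The first relation bounds $\int Kdt$ on finite intervals, and the second then bounds $K$.

\subsection{Profile}

Fix $0<\vartheta\le10^{-3}$, put $\sigma=\vartheta/10$, and choose $\eta>0$ much smaller than $\sigma$. At the end we let $\vartheta\to0$. Constants may depend on $\vartheta$, except those in $O(\vartheta)$ and those multiplying $\alpha_0$.

Let $U(z)$ be smooth, even and nondecreasing in $|z|$, with $0\le U\le z^2/4$. Let it equal $z^2/4$ for $|z|\le2-\eta$ and a constant less than $1$ for $|z|\ge2$. For small real $\gamma$ put
\[
q=1-U(\gamma\rho),\qquad S=\int_0^{|\rho|}q^{1/2}d\rho,\qquad \Gamma=e^{-\pi/|\gamma|}.
\]
There is an even solution $P\ge0$ of $P''-qP+P^5=0$, continuously differentiable in $\gamma$, with
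\begin{equation}\label{P}
|\partial_\rho^k(P-R)|+|\gamma\,\partial_\rho^k\partial_\gamma P|\lesssim\gamma^2e^{-(1-\eta)S},\qquad k\le3 .
\end{equation}
To see this, take the weight $m=e^{sS}$ with $0<s<1$. The identity
\[
\langle(-\partial_\rho^2+q)u,m^2u\rangle=\|(mu)'\|^2+(1-s^2)\int q|mu|^2
\]
bounds $(-\partial_\rho^2+q)^{-1}$ in the weighted space uniformly in $\gamma$. Also $(-\partial_\rho^2+q)^{-1}R^4\to(1-\partial_\rho^2)^{-1}R^4$ in operator norm as $\gamma\to0$. By (ii), $-\partial_\rho^2+q-5R^4$ has a uniformly bounded inverse on even functions. The same holds with the weight, because $mR^4$ is bounded. The equation for $P-R$ has the source $U(\gamma\rho)R=O(\gamma^2)$ and is solved by contraction. Differentiating it, with $s>1-\eta$, gives (\ref{P}). Testing the equation against the negative part of $P$, which is $O(\gamma^2)$, shows that this part vanishes.

The profile $Q=Q_\gamma=Pe^{-i\gamma\rho^2/4}$ satisfies
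\begin{equation}\label{Q}
G(Q)-Q+i\gamma\Lambda Q=\Psi\equiv[\gamma^2\rho^2/4-U(\gamma\rho)]Q .
\end{equation}
The error $\Psi$ is supported in $|\gamma\rho|\ge2-\eta$, where $S\ge[\pi/2-O(\eta)]/|\gamma|$. Hence $\Psi$, $\Psi'$ and $\partial_\gamma\Psi$ are $O(\Gamma^{1/2-\sigma/4})$ in $L^2$ with any polynomial weight. Pairing (\ref{Q}) with $\Lambda Q$ and with $\partial_\gamma Q$ gives
\begin{equation}\label{NQ}
H(Q)=-\langle\Psi,\Lambda Q\rangle=O(\Gamma^{1-\sigma}),\qquad \frac{dN(Q)}{d\gamma}=2M\gamma[1+o(1)],
\end{equation}
where we used $\langle\partial_\gamma Q,i\Lambda Q\rangle=M+o(1)$.

\subsection{Modulation equations}

We write
\[
\psi=L^{-1/2}e^{i\theta}V(\rho,\tau),\qquad \rho=\frac{x-x_0}{L},\qquad d\tau=\frac{dt}{L^2},\qquad V=Q_\gamma+f,
\]
and fix $L,\theta,x_0,\gamma$ by
\begin{equation}\label{orth}
\langle f,\Lambda Q\rangle=\langle f,\rho Q\rangle=\langle f,i\Lambda Q\rangle=\langle f,i\Lambda^2Q\rangle=0 .
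\end{equation}
At $V=R$ the Jacobian is triangular, with diagonal entries proportional to $\|\Lambda R\|^2,N_c,M,\|\Lambda R\|^2$. So this decomposition exists when $\psi$ is close in $\|\cdot\|_*$ to a profile, up to the symmetries. The changes of the parameters and $\|f\|_*$ are then bounded by a multiple of that distance.

In Sections \ref{sec:mod} and \ref{sec:loss}, $o(1)$ vanishes with $|\gamma|+\|f\|_*+bL^2+\epsilon$. We assume $N\le N_c+\alpha_0$, so that $\|f\|^2\le\alpha_0+o(1)$.

With $B=-L_\tau/L$, $\omega=\theta_\tau$ and $w=x_{0\tau}/L$, RQNLS becomes
\begin{equation}\label{V}
V_\tau=iG(V)-i\omega V-B\Lambda V+wV'+\epsilon D,\qquad D=aV''-cF(V)+bL^2V .
\end{equation}
Subtracting (\ref{Q}) we obtain
\begin{equation}\label{f}
f_\tau=i[G(V)-G(Q)-f]-\gamma\Lambda f+i\Psi-i(\omega-1)V-(B-\gamma)\Lambda V+wV'-\gamma_\tau\partial_\gamma Q+\epsilon D .
\end{equation}
Put $Y=\Gamma^{1-\sigma}+\epsilon$. Differentiating (\ref{orth}) and inverting the same Jacobian gives
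\begin{equation}\label{mod}
|B-\gamma|+|\omega-1|+|w|+|\gamma_\tau|\lesssim\|f\|_*+Y,\qquad
|w|\lesssim|\langle f,iQ'\rangle|+o(1)\|f\|_*+Y .
\end{equation}
The second bound comes from the condition $\langle f,\rho Q\rangle=0$, by parity and the identity $(\partial_\rho^2-1+R^4)(\rho R)=2R'$.

Let $E=H(V)=L^2H(\psi)$, $E_\pm=\max(\pm E,0)$ and $p=\mathrm{Im}\int\bar VV'$. We expand $E$ using (\ref{Q}), (\ref{orth}) and $\int|f|^6\lesssim\|f\|^4\|f'\|^2$:
\begin{equation}\label{Eexp}
E=-2\langle f,Q\rangle+\|f'\|^2-\int R^4(5f_1^2+f_2^2)+{\cal R}.
\end{equation}
Here and below ${\cal R}$ denotes any quantity bounded by $[C\alpha_0^2+o(1)]\|f\|_*^2+C\Gamma^{1-\sigma}$. Since also $p=-2\langle f,iQ'\rangle+\langle f',if\rangle$, we have
\begin{equation}\label{constr}
\langle f,Q\rangle^2\lesssim E^2+o(1)\|f\|_*^2+\Gamma^{1-\sigma},\qquad
\langle f,iQ'\rangle^2\lesssim p^2+[\alpha_0+o(1)]\|f\|_*^2 .
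\end{equation}

From (\ref{V}), with $G=G(V)$ and $F=F(V)$,
\[
E_\tau=-2BE+2\epsilon\left[-a\|G\|^2+(a+c)\langle G,F\rangle-bL^2\langle G,V\rangle\right].
\]
Integration by parts gives $\langle G,F\rangle=\int R^6+o(1)$ and $\langle G,V\rangle=O(1)$. Also $\|G\|^2\ge2\langle G,R\rangle-N_c=N_c+o(1)$. Therefore
\begin{equation}\label{E}
E_\tau\le-2BE+[\kappa+o(1)]\epsilon,\qquad E_\tau\le-2BE-2a\epsilon\|G\|^2+C\epsilon .
\end{equation}
In the same way,
\begin{equation}\label{p}
|p_\tau+Bp|\lesssim\epsilon(1+\|G\|),\qquad N_\tau=-[\kappa+o(1)]\epsilon .
\end{equation}

\subsection{Virial inequality}

We now differentiate $\langle f,i\Lambda Q\rangle=0$ more precisely. By (\ref{orth}), the terms of (\ref{V}) containing $\omega$ and $B$ drop out exactly, leaving
\[
[M+o(1)]\gamma_\tau=\langle G(V),\Lambda Q\rangle+w\langle f',i\Lambda Q\rangle+O(\epsilon).
\]
Write $\Lambda Q=\Lambda V-\Lambda f$. We use $\langle G(Q),\Lambda f\rangle=-\langle\Lambda\Psi,f\rangle$, which follows from (\ref{Q}) and (\ref{orth}), and $\langle f'',\Lambda f\rangle=-\|f'\|^2$. This gives
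\[
\langle G(V),\Lambda Q\rangle=-E+\langle\Lambda\Psi,f\rangle+\|f'\|^2
-\left[\frac13\int|V|^6-\langle F(V),\Lambda Q\rangle+\langle\Lambda F(Q),f\rangle\right],
\]
first for rapidly decaying $f$ and then, by density, in $H^1$. The bracket has no terms of order zero or one in $f$. At $\gamma=0$ its quadratic part is $-\int\rho R'R^3(10f_1^2+2f_2^2)$. Thus $\langle G(V),\Lambda Q\rangle=-E+{\cal H}(f)+{\cal R}$.

We apply (iii), (\ref{mod}) and (\ref{constr}), take $\alpha_0$ small, and note that $E^2=o(1)|E|$. The result is
\begin{equation}\label{vir}
M\gamma_\tau\ge c_0\left(\|f\|_*^2+E_-\right)-[1+o(1)]E_+-C(p^2+Y),\qquad |\gamma_\tau|\lesssim\Xi+Y,
\end{equation}
where
\[
\Xi=\|f\|_*^2+|E|+p^2 .
\]
The coefficient $1+o(1)$ of $E_+$ will determine the constant in (\ref{main1}).

\section{Loss of particles from the collapsing core}\label{sec:loss}

Suppose that at some moment, which we call $\tau=0$, the decomposition holds with $\gamma=\gamma_1$. Put
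\[
\Gamma_1=e^{-\pi/\gamma_1},\qquad \delta=\max(\Gamma_1,\epsilon),\qquad T=\delta^{-1/4},\qquad A=\delta^{-\vartheta}.
\]
Assume that $\gamma_1$, $\epsilon$ and $bL^2$ are small, and that
\begin{equation}\label{hyp}
\gamma_1\ge\gamma_*^2/2,\qquad \Xi(0)\le\delta^{7/8},\qquad N\le N_c+\alpha_0 .
\end{equation}
In particular $1/\gamma_1\lesssim\ln^2(1/\delta)$. In this Section we prove the following.

\emph{On $[0,T]$ we have $\Xi\le\delta^{6/7}$, $B=\gamma_1[1+o(1)]$ and $\Gamma=\Gamma_1[1+o(1)]$, and both $L$ and $N$ decrease. Moreover $\Xi(T)\le\delta^{9/10}$, and}
\begin{equation}\label{rate}
[\kappa-o(1)]\epsilon+\Gamma_1^{1+2\vartheta}\le M\,\frac{\gamma_1^2-\gamma(T)^2}{T}\le[\kappa+o(1)]\epsilon+\Gamma_1^{1-\vartheta}.
\end{equation}
A bar over a real quantity will denote its average over $[0,T]$.

\subsection{Stability of the core}

We work on the largest subinterval $[0,T']$ where $\Xi\le\delta^{6/7}$. There (\ref{vir}) and (\ref{mod}) give
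\begin{equation}\label{frozen}
|\gamma-\gamma_1|\lesssim\delta^{3/5},\qquad |B-\gamma_1|+|\omega-1|+|w|\lesssim\delta^{3/7}.
\end{equation}
With (\ref{p}), this yields the claims about $B,\Gamma,L$ and $N$. The second inequality in (\ref{E}) gives $\epsilon\int\|G\|^2d\tau\lesssim\delta^{3/5}$, while (\ref{p}) gives $(p^2)_\tau\le-\gamma_1p^2+C\epsilon^2(1+\|G\|^2)/\gamma_1$. Integrating this and the first inequality in (\ref{E}), we find
\begin{equation}\label{Eplus}
E_+\le\delta^{7/8}e^{-\gamma_1\tau}+[\kappa+o(1)]\frac{\epsilon}{2\gamma_1},\qquad
p^2\le\delta^{7/8}e^{-\gamma_1\tau}+\epsilon\delta^{1/2}.
\end{equation}

Let $\varphi=\varphi_0(|\rho|/A)$. Here $\varphi_0$ is smooth and nonincreasing, equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$, and has $\varphi_0'<0$ on $[2,3]$. Define
\[
N_\varphi=\int\varphi|V|^2,\qquad \Phi=\int|\rho\varphi'||V|^2 .
\]
By (\ref{V}),
\[
\frac{dN_\varphi}{d\tau}=-B\Phi-w\int\varphi'|V|^2+2\,\mathrm{Im}\int\varphi'\bar VV'-[\kappa+o(1)]\epsilon .
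\]
The second term is $o(\gamma_1)\Phi$. The third is at most $\gamma_1\Phi/8+C\gamma_1^{-1}A^{-2}\int_{|\rho|>A}|V'|^2$. For $|\rho|>A$ the profile is smaller than any power of $\delta$, so
\begin{equation}\label{flux}
\frac{dN_\varphi}{d\tau}\le-[\kappa+o(1)]\epsilon-\frac{\gamma_1}{2}\Phi+\frac{C\|f\|_*^2}{\gamma_1A^2}+\delta^2 .
\end{equation}

Put $Z=N_\varphi-N(Q_\gamma)$ and $X=\|f\|_*^2+E_-$. By (\ref{Eexp}),
\[
Z=-E+\left[\|f'\|^2+\int\varphi|f|^2-\int R^4(5f_1^2+f_2^2)\right]+{\cal R}+O(\delta^2).
\]
Apply (ii) to $f$ multiplied by a cutoff which equals $1$ for $|\rho|\le A/2$ and $0$ for $|\rho|\ge A$. The cutoff errors are $o(1)\|f\|_*^2+O(A^{-2})\int\varphi|f|^2$ and are absorbed by the bracket. With (\ref{orth}) and (\ref{constr}) we obtain
\begin{equation}\label{Z}
c_0X-C(E_++Y)\le Z\le CA^2X+CY .
\end{equation}
On the other hand, (\ref{NQ}), (\ref{vir}), (\ref{flux}) and $\gamma_1A\gg1$ give
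\begin{equation}\label{Zdot}
Z_\tau\le-c_0\gamma_1X+C(E_++p^2+Y).
\end{equation}
By the upper bound in (\ref{Z}), this is a linear differential inequality for $Z$ with damping rate $c_0\gamma_1A^{-2}\gg\delta^{3\vartheta}$. Using (\ref{Eplus}) and the lower bound in (\ref{Z}), we get
\begin{equation}\label{decay}
\Xi+|Z|\lesssim\delta^{7/8-2\vartheta}\exp(-\delta^{3\vartheta}\tau)+\delta^{1-3\vartheta}.
\end{equation}
This is much less than $\delta^{6/7}$, so $T'=T$. It also gives $\Xi(T)\le\delta^{9/10}$. Finally, averaging (\ref{Zdot}) gives
\begin{equation}\label{avg}
\overline X\lesssim\delta^{1-\sigma}/\gamma_1^2\le\delta^{1-2\sigma}.
\end{equation}

\subsection{Tunneling flux}

We now show that
\begin{equation}\label{tunnel}
\overline\Phi\gtrsim\Gamma_1^{1+\vartheta+2\sigma}\qquad\mbox{if }\ \Gamma_1\ge\epsilon .
\end{equation}
In this case $\delta=\Gamma_1$. In this subsection $Q$ and $S$ are taken at $\gamma_1$, and $V=Q+\tilde f$ with $\|\tilde f\|_*\lesssim\delta^{3/7}$.

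Let $q_0=1-\gamma_1^2\rho^2/4$, and let $u$ solve $u''=q_0u$ with $u(0)=0$ and $u'(0)=1$. Then $u\ge0$ on $[0,2/\gamma_1]$. To bound $u$ for $\rho\geq0$, put $k=\max(|q_0|^{1/2},\eta)$ and $v^2=u^2+u'^2/k^2$. Then
\[
(v^2)'=2uu'(1+q_0/k^2)-2u'^2k'/k^3 .
\]
Where $q_0\le-\eta^2$ this is nonpositive. Before that point $k$ is nonincreasing and $v'/v\le k-k'/k$. Since $\int_0^{2/\gamma_1}q_0^{1/2}d\rho=\pi/(2\gamma_1)$ and $q_0\le q$, we obtain
\begin{equation}\label{u}
|u|+|u'|/k\lesssim\delta^{-\sigma}\min(e^S,\delta^{-1/2}).
\end{equation}

The function $g=e^{-i\gamma_1\rho^2/4}u(|\rho|)$ satisfies ${\cal L}g=2\delta_{\rho=0}$. Here ${\cal L}=\partial_\rho^2-1+i\gamma_1\Lambda$ is symmetric, and $\delta_{\rho=0}$ is the Dirac function. Let $\chi$ be a smooth cutoff at scale $A$, equal to $1$ for $|\rho|\le2A$ and to $0$ for $|\rho|\ge3A$. For $I=\langle V,i\chi g\rangle$, equation (\ref{V}) gives
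\begin{align*}
I_\tau={}&2\,\mathrm{Re}V(0)+\langle F(V),\chi g\rangle+\langle V,\,2\chi'g'+\chi''g+i\gamma_1\rho\chi'g\rangle\\
&+\langle-i(\omega-1)V-(B-\gamma_1)\Lambda V+wV'+\epsilon D,\ i\chi g\rangle .
\end{align*}
By (\ref{P}) and (\ref{u}), pairings of $g$ or $g'$ with $Q$ or its derivatives, with polynomial weights, are $O(\delta^{-2\sigma})$. The pairings with $\tilde f$, $\tilde f'$ and $\Lambda\tilde f$ are $O(A^2\delta^{3/7-1/2-\sigma})$, and so is that with $\tilde f''$ after integration by parts. Thus $|I|\lesssim\delta^{-1/8}$. By (\ref{frozen}) and $\epsilon\le\delta$, the second line is $o(1)$.

Next, $|F(V)-F(Q)|\lesssim|Q|^4|\tilde f|+|\tilde f|^5$, so
\[
\langle F(V),\chi g\rangle=\int\chi P^5u(|\rho|)\,d\rho+o(1)\ge-o(1).
\]
Here we used that the integrand is nonnegative for $|\rho|\le2/\gamma_1$, and that $P^4\le\delta$ elsewhere. The third term of $I_\tau$ is supported in $2A\le|\rho|\le3A$ and is $O(\delta^{-1/2-\sigma}A^{1/2}\Phi^{1/2})$. Since $R(0)>1$,
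\[
I_\tau\ge2-C\delta^{-1/2-\sigma}(A\Phi)^{1/2}.
\]
The average of the left side is $O(\delta^{-1/8}/T)=o(1)$. The Cauchy-Schwarz inequality now gives (\ref{tunnel}).

\subsection{Rate of loss}

For the upper bound in (\ref{rate}), multiply the first inequality in (\ref{vir}) by $-2\gamma$ and average. By (\ref{Eplus}), the term $E_+$ contributes at most $[\kappa+o(1)]\epsilon+C\delta^{9/8}$. The other positive terms contribute $o(\epsilon)+O(\Gamma_1^{1-\sigma})$.

For the lower bound, average (\ref{flux}) and use $N(Q_\gamma)=N_\varphi-Z$. By (\ref{decay}), $|Z|/T\lesssim\delta^{9/8-2\vartheta}$. With (\ref{NQ}) and (\ref{avg}) we find
\[
[M+o(1)]\frac{\gamma_1^2-\gamma(T)^2}{T}\ge[\kappa-o(1)]\epsilon+\frac{\gamma_1}{2}\overline\Phi-C\delta^{1+2\vartheta-3\sigma}.
\]
If $\Gamma_1<\epsilon$, both the last term and $\Gamma_1^{1+2\vartheta}$ are $o(\epsilon)$. If $\Gamma_1\ge\epsilon$, then by (\ref{tunnel}) the flux term is much larger than both of them, because $\vartheta+2\sigma<2\vartheta-3\sigma$. This proves (\ref{rate}).

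We conclude that the excess $M\gamma^2$ of particles in the core decreases at the sum of the dissipation rate $\kappa\epsilon$ and a tunneling rate $\Gamma^{1+O(\vartheta)}$. The conditions (\ref{hyp}) hold again at $\tau=T$, provided $\gamma(T)\ge\gamma_*^2/2$.

\section{Arrest of collapse}\label{sec:arrest}

\subsection{Onset of collapse}

We first show that every initial condition in ${\cal A}$ reaches (\ref{hyp}). Set $\epsilon=0$ and remove the momentum by a Galilean transformation, which keeps $H<0$. By (iv), near the blow up time the decomposition exists, and $\gamma$, $\|f\|_*$ and $L$ tend to zero. Also $\tau\to\infty$, since $B$ is bounded. As $p=0$ and $E<0$, inequality (\ref{vir}) reads
\begin{equation}\label{vir0}
M\gamma_\tau\ge c_0\Xi-C\Gamma^{1-\sigma}.
\end{equation}
So $\gamma$ can cross zero only upwards.

Suppose that $\gamma<0$ for all large $\tau$. Pair (\ref{f}) with $\rho^2R$, and use $(\partial_\rho^2-1+R^4)(\rho^2R)=4\Lambda R$, (\ref{orth}) and (\ref{mod}). This gives
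\[
\frac{d}{d\tau}\langle f,\rho^2R\rangle=4M(B-\gamma)+O\left(|\gamma|\|f\|_*+\|f\|_*^2+\Gamma^{1-\sigma}\right).
\]
By (\ref{vir0}), $\int\|f\|_*^2d\tau\le C+C\int\Gamma^{1-\sigma}d\tau$. Since $\Gamma^{1-\sigma}=o(|\gamma|)$, we get $\int Bd\tau\le C-\frac12\int|\gamma|d\tau$, which contradicts $L\to0$. Thus $\gamma>0$ for large $\tau$.

There are arbitrarily late moments with $\Xi\le\Gamma^{9/10}$. Otherwise (\ref{vir0}) would make $\gamma$ increase, whereas $\gamma\to0$. At such a moment $L^2|H|=|E|$ gives $L\lesssim\Gamma^{9/20}$. Undoing the Galilean transformation multiplies $V$ by $e^{ik\rho}$ with $k=O(L)$. This changes $\gamma$ by $O(\Gamma^{9/20})$ and leaves $\Xi=O(\Gamma^{9/10})$.

We fix one such moment $t_1$, late enough that (\ref{hyp}) holds strictly and the $o(1)$ terms of Section \ref{sec:loss} are much smaller than $\vartheta$. On $[0,t_1]$, solutions of RQNLS converge in $H^1$ to the solution of QNLS as $\epsilon\to0$. This follows from Duhamel's formula, since $H^1$ is an algebra and the contractions $\exp[(i+a\epsilon)t\partial_x^2]$ converge strongly. Hence (\ref{hyp}) holds at $t_1$ for all small $\epsilon$, and for all initial conditions in a neighborhood of the given one. All later estimates are uniform in that neighborhood, which gives the uniformity on compact subsets of ${\cal A}$.

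\subsection{Growth of the amplitude}

From $t_1$ we apply Section \ref{sec:loss} on consecutive intervals. Let $t_2$ and $t_3$ be the first endpoints with $\gamma\le\gamma_*^2$ and $\gamma\le\gamma_*^2/2$, and let $L_j=L(t_j)$. By (\ref{rate}) both are reached in finitely many steps. Put
\[
\ell=\ln\frac1L,\qquad \ell_*=\frac{2M\gamma_*^3}{3\kappa\epsilon}=2\ln h_* .
\]
On each interval $\ell$ increases by $\gamma T[1+o(1)]$. If we interpolate $\gamma^3$ linearly in $\ell$ between the endpoints, (\ref{rate}) becomes
\begin{equation}\label{ode}
(1-\vartheta)\frac{\gamma_*^3}{\ell_*}+c_0\Gamma^{1+2\vartheta}\le-\frac{d\gamma^3}{d\ell}\le(1+\vartheta)\frac{\gamma_*^3}{\ell_*}+C\Gamma^{1-\vartheta}.
\end{equation}

The left inequality implies $d\Gamma^{-1-3\vartheta}/d\ell\ge1$. While $\Gamma\ge\epsilon^{1+2\vartheta}$ we have $\epsilon\le\Gamma^{1-2\vartheta}$, and the right inequality implies $d\Gamma^{-1+3\vartheta}/d\ell\le1$. This stage therefore lasts at least until $\ell=\epsilon^{-1+2\vartheta}$, and
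\[
\gamma=[1+O(\vartheta)]\frac{\pi}{\ln\ell}\qquad\mbox{for }\ \ell_0\le\ell\le\epsilon^{-1+2\vartheta},
\]
with $\ell_0$ independent of $\epsilon$.

At the end of this range $\gamma=[1+O(\vartheta)]\gamma_*$ and $\ell=o(\ell_*)$. Beyond it, the left inequality in (\ref{ode}) gives $(\gamma/\gamma_*)^3\le1-\ell/\ell_*+O(\vartheta)$. For the opposite bound, note that $\gamma\ge\gamma_*/(1+2\vartheta)$ while $\Gamma\ge\epsilon^{1+2\vartheta}$. After that $\Gamma^{1-\vartheta}=o(\epsilon)$, and the right inequality gives $(\gamma/\gamma_*)^3\ge1-\ell/\ell_*-O(\vartheta)$. Combining the two ranges, we have for $\ell\ge\ell_0$ and up to $t_3$
\begin{equation}\label{law}
B^3=\left(\frac{\pi}{\ln\ell}\right)^3\left[1-\frac{\ell}{\ell_*}+O(\vartheta)\right],\qquad \frac1B\lesssim\ln^2\ell .
\end{equation}
The second bound uses $B\gtrsim\gamma_*^2$ in the later range. In particular,
\begin{equation}\label{L3}
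\ln\frac1{L_3}=[1+O(\vartheta)]\ell_*,\qquad \ln\frac{L_2}{L_3}\gtrsim\frac{\gamma_*^6}{\epsilon}.
\end{equation}

On $[0,t_1]$ the amplitude is bounded above and below independently of $\epsilon$. On $[t_1,t_3]$ it is comparable to the increasing function $L^{-1/2}$. Thus $t_e>t_3$ and $\ln h_{max}\ge[1-O(\vartheta)]\ln h_*$.

\subsection{Final stage}

It remains to exclude significant growth after $t_3$, when the solution need not stay close to the profile. On $[t_3,t_e]$ we have $K\ge|\psi|_{max}^4/N\gtrsim\epsilon^4L_3^{-2}\gg1$. So (\ref{NK}) gives $N_t\le-a\epsilon K$, and therefore
\begin{equation}\label{short}
\int_{t_3}^{t_e}Kdt\lesssim\frac1\epsilon,\qquad t_e-t_3\lesssim\frac{L_3^2}{\epsilon^5},\qquad \int_{t_3}^{t_e}K^{1/2}dt\lesssim\frac{L_3}{\epsilon^3}.
\end{equation}
In particular $t_e$ is finite. On $[t_2,t_3]$ we have $B\gtrsim\gamma_*^2$, so $\int K^{1/2}dt\lesssim L_2/\gamma_*^2$ and $t_3-t_2\lesssim L_2^2/\gamma_*^2$.

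Put $\mu=\gamma_*^4$ and $r=L_2/\gamma_*^6$, and measure $x$ from $x_0(t_2)$. For a smooth cutoff $0\le\xi(x)\le1$ at scale $r$,
\begin{equation}\label{local}
\frac{d}{dt}\int\xi|\psi|^2\le-2a\epsilon\int\xi|\psi_x|^2+C\left(\frac{K^{1/2}}{r}+\frac{\epsilon}{r^2}+\epsilon\right).
\end{equation}
By (\ref{L3}) and the preceding bounds, the integral of the last term over $[t_2,t_e]$ is $O(\mu)$.

Choose smooth $\phi_1,\phi_2\ge0$ at scale $r$ with $\phi_1^2+\phi_2^2=1$, $\phi_1=1$ for $|x|\le r$, and $\phi_1=0$ for $|x|\ge2r$. Let
\[
N_1=\int\phi_1^2|\psi|^2,\qquad K_j=\int\phi_j^2|\psi_x|^2,\qquad n(t)=2a\epsilon\int_{t_3}^tK_1dt .
\]
At $t_2$ we have $\gamma\le\gamma_*^2$ and $\|f\|_*\le\epsilon^{3/7}$. So $N_1(t_2)\le N_c+C\mu$, and at most $\alpha_0+o(1)$ particles lie in $|x|>r/2$. By (\ref{local}), on $[t_3,t_e]$,
\begin{equation}\label{N1}
N_1\le N_c+C\mu-n,\qquad \int_{|x|>r}|\psi|^2\le2\alpha_0 .
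\end{equation}

We split the potential energy as $\int|\psi|^6\le\int|\phi_1\psi|^6+3\int\phi_2^2|\psi|^6$, and apply (i) to the first term. For the second, as in Ref.~\cite{OT}, integrating $(\phi_2|\psi|^2)_x$ gives $\sup\phi_2|\psi|^2\lesssim(\alpha_0K_2)^{1/2}+1/r$. Hence $\int\phi_2^2|\psi|^6\lesssim\alpha_0^2K_2+r^{-2}$, and
\[
H\ge\left[1-(N_1/N_c)^2\right]K_1+\tfrac12K_2-Cr^{-2}.
\]
By (\ref{L3}), $r^{-2}\ll\mu K$. It follows from (\ref{N1}) that, for a large enough constant $C_1$,
\[
J\equiv H+C_1\mu K\ge c_0\left[(\mu+n)K_1+K_2\right].
\]

Completing the square in $H_t$ gives $H_t\lesssim\epsilon\int|\psi|^{10}+\epsilon K\lesssim\epsilon K^2$. Together with (\ref{NK}) and $\epsilon\ll\mu$, this gives $J_t\lesssim\mu K^2$. Therefore
\[
\frac{d\ln J}{dt}\lesssim\mu\left(\frac{K_1}{\mu+n}+K_2\right),\qquad
\ln\frac{J(t)}{J(t_3)}\lesssim\frac\mu\epsilon\ln\frac1\mu=o(\ell_*),
\]
where we used $n_t=2a\epsilon K_1$ and (\ref{short}). Since $J(t_3)\lesssim L_3^{-2}$ and $|\psi|_{max}^4\lesssim J/\mu$, we get $\ln h_{max}\le[1+O(\vartheta)]\ln h_*$. As $\vartheta$ is arbitrary, (\ref{main1}) is proved.

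The same estimates show when the initial fluctuation does matter. Let $b=0$ and $\psi(x,0)=Q_\gamma(x)$, where $\gamma=s\gamma_*$ with fixed $0<s<1-\vartheta$. Then (\ref{hyp}) holds at $t=0$, and both tunneling terms in (\ref{rate}) are $o(\epsilon)$. Integration of (\ref{rate}) and the argument of this subsection give
\begin{equation}\label{small}
\ln h_{max}=[1+o(1)]\frac{(N-N_c)^{3/2}}{3M^{1/2}\kappa\epsilon}=[s^3+o(1)]\ln h_* .
\end{equation}
We conclude that for these data the maximum depends on the excess of particles when that excess is below $M\gamma_*^2$. For a fixed initial condition in ${\cal A}$, the maximum takes the value corresponding to the excess $M\gamma_*^2$.

\section{PDF of $|\psi|$}\label{sec:pdf}

\subsection{Contribution of a single event}

Fix $\zeta>0$, take $\vartheta\ll\zeta$, and let $\ln h\le(1-\zeta)\ln h_*$. The interval $[0,t_1]$ does not contribute to $W(h)$ for large $h$. By (\ref{short}) and (\ref{L3}), the interval $[t_3,t_e]$ contributes at most
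\[
(t_e-t_3)\frac{N}{h^2}\lesssim h^{-6}\,\frac{L_3^2h^4}{\epsilon^5}=o(h^{-6}).
\]
On $[t_1,t_3]$ we use the variable $y=hL^{1/2}$. Let $m(y)$ be the length of the set $\{\rho:|V|>y\}$ at the corresponding moment. Since $dx\,dt=L^3d\rho\,d\ell/B$, this interval contributes
\begin{equation}\label{Wint}
\frac{2}{h^6}\int_{hL_3^{1/2}}^{hL_1^{1/2}}\frac{y^5m(y)}{B}\,dy .
\end{equation}
We have $m(y)\le N/y^2$, and $m(y)=0$ for $y>2R(0)$.

Put $y_0=1/\ln\ln h$. In our limit the range of integration contains $[y_0,2R(0)]$. By the second bound in (\ref{law}), the part $y<y_0$ of the integral is $O[y_0^4(\ln\ln h)^2]=o(1)$. For $y_0\le y\le2R(0)$ we have $\ell=2\ln h+O(\ln\ln\ln h)$, so (\ref{law}) gives
\[
B=\frac{\pi}{\ln\ln h}\left(1-\frac{\ln h}{\ln h_*}\right)^{1/3}[1+O(\vartheta/\zeta)+o(1)] .
\]
In this range $V\to R$ uniformly, because $\gamma\to0$ and $\sup|f|^2\le\|f\|\|f'\|\to0$. By dominated convergence,
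\[
\int y^5m(y)\,dy\to\frac16\int R^6=\frac{N_c}{4}.
\]
Thus (\ref{Wint}) is asymptotic to $N_c/(2Bh^6)$. Since $N_c/(2\pi)=\sqrt3/4$, letting $\vartheta\to0$ proves (\ref{main2}).

\subsection{Distribution of maxima and the tail of PDF}

Let the initial condition of an event be random, with any distribution on ${\cal A}$ which does not depend on $\epsilon$. Then (\ref{main1}) and bounded convergence give
\begin{equation}\label{Hmax}
\lim_{\epsilon\to0}H_{max}(h_*^{\,s})=
\begin{cases}1,&0<s<1,\\ 0,&s>1.\end{cases}
\end{equation}
So $H_{max}$ becomes a universal step function of $(a+3c)\epsilon\ln^3(1/\epsilon)\ln h$, with the step at $\pi^5/192$.

If the distribution is supported on a compact subset of ${\cal A}$, then (\ref{main2}) may be averaged. For separate events occurring at a rate $n_e$ per unit length and unit time, their contribution to the PDF is $-n_e$ times the derivative of the mean of $W$. Hence
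\begin{equation}\label{pdf}
{\cal P}(h)=\left[\frac{3\sqrt3}{2}+o(1)\right]n_e\,\frac{\ln\ln h}{h^7}\left(1-\frac{\ln h}{\ln h_*}\right)^{-1/3}.
\end{equation}
This holds in the range of (\ref{main2}), after integration over any bin $[h,qh]$ with fixed $q>1$, as is seen by forming $W(h)-W(qh)$.

Equations (\ref{Hmax}) and (\ref{pdf}) determine both unknowns in (\ref{cl}). The factor $H_{max}$ tends to one throughout this range, which excludes an $h^{-8}$ law for such ensembles. The prefactor is a slowly increasing function of $h$, because the collapse slows down as the core loses particles.

\section{Conclusion}\label{sec:concl}

We have found the maximum amplitude (\ref{main1}) of a collapse event in RQNLS and its amplitude distribution (\ref{main2}) in the limit of weak dissipation. Neither depends on the initial condition at leading order. For an ensemble of events they give the step function (\ref{Hmax}) and the tail (\ref{pdf}), in which only the rate of events remains as a parameter.

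The limit is approached slowly. For the values $a=c=1$ and $\epsilon=2\times10^{-3}$ used in Ref.~\cite{CL}, formula (\ref{main1}) gives $\ln h_*\simeq0.8$. The asymptotic range has not opened at these values, so there is no conflict with the nonuniversal $H_{max}$ observed there. The logarithmic factor also changes the apparent exponent: $d\ln\ln h_*/d\ln\epsilon=-1+3/\ln(1/\epsilon)$, which is about $-0.5$ at $\epsilon=2.5\times10^{-3}$. This suggests an explanation of the exponents fitted in Ref.~\cite{EM}, although their case $a=0$ is not covered by our proof.

Our proof concerns events on the line, with $a>0$, fixed $b$ and $N<N_c+\alpha_0$. To apply (\ref{pdf}) to a statistical steady state one must assume, as in Ref.~\cite{CL}, that its tail is a sum of separate events. One must also assume that these events form an ensemble of the type considered here. We have not proved these assumptions. Establishing them, and calculating $n_e$ from the forcing, are the main problems for future work.

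\begin{thebibliography}{99}
\bibitem{W83} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).
\bibitem{Fraiman} G. M. Fraiman, Sov. Phys. JETP {\bf 61}, 228 (1985).
\bibitem{LPSS} M. J. Landman, G. C. Papanicolaou, C. Sulem, and P. L. Sulem, Phys. Rev. A {\bf 38}, 3837 (1988).
\bibitem{DNPZ} S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D {\bf 57}, 96 (1992).
\bibitem{Perelman} G. Perelman, Ann. Henri Poincar\'e {\bf 2}, 605 (2001).
\bibitem{MR05} F. Merle and P. Rapha\"el, Ann. Math. {\bf 161}, 157 (2005).
\bibitem{MR03} F. Merle and P. Rapha\"el, Geom. Funct. Anal. {\bf 13}, 591 (2003).
\bibitem{MR04} F. Merle and P. Rapha\"el, Invent. Math. {\bf 156}, 565 (2004).
\bibitem{MR06} F. Merle and P. Rapha\"el, J. Amer. Math. Soc. {\bf 19}, 37 (2006).
\bibitem{IT} H. Iwasaki and S. Toh, Prog. Theor. Phys. {\bf 87}, 1127 (1992).
\bibitem{CL} Y. Chung and P. M. Lushnikov, \emph{Strong collapse turbulence in quintic nonlinear Schr\"odinger equation}, arXiv:1104.4281.
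\bibitem{LV} P. M. Lushnikov and N. Vladimirova, Opt. Lett. {\bf 35}, 1965 (2010).
\bibitem{FL} G. Fibich and D. Levy, Phys. Lett. A {\bf 249}, 286 (1998).
\bibitem{FP} G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. {\bf 60}, 183 (1999).
\bibitem{FK} G. Fibich and M. Klein, arXiv:1103.1962 and arXiv:1107.3281.
\bibitem{EM} J. M. Escorcia and A. A. Mailybaev, \emph{Post-blowup dynamics for the nonlinear Schr\"odinger equation}, arXiv:2301.11736.
\bibitem{DGL} C. R. Doering, J. D. Gibbon, and C. D. Levermore, Physica D {\bf 71}, 285 (1994).
\bibitem{Darwich} M. Darwich, arXiv:1101.2763 and arXiv:1206.6082.
\bibitem{AS} P. Antonelli and B. Shakarov, arXiv:2309.08281.
\bibitem{KK} B. Kwak and S. Kwon, arXiv:2602.21968.
\bibitem{W85} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).
\bibitem{OT} T. Ogawa and Y. Tsutsumi, Proc. Amer. Math. Soc. {\bf 111}, 487 (1991).
\end{thebibliography}

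\end{document}
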